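\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Rbel}{R_{\mathrm{bel}}}
\newcommand{\Rexp}{R_{\mathrm{exp}}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}

\title{Hidden Experts in Robust Forecast Aggregation:\\ How Deep Must We Ask?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Asking forecasters about one another is meant to uncover the few who know better. Existing guarantees rely on special information structures, such as conditionally independent signals. We drop all structural assumptions and ask how many levels of beliefs about beliefs an aggregator needs to be as accurate as an expert hidden among $n$ Bayesian forecasters. The answer is $\Theta(\ln n/\ln\ln n)$. With at most $(1-\varepsilon)\ln n/\ln\ln n$ levels, the expert can be almost perfect while all reported beliefs together are almost independent of the outcome. With $(1+\varepsilon)\ln n/\ln\ln n$ levels this is no longer possible, and with $(10+\varepsilon)\ln n/\ln\ln n$ levels the worst-case regret tends to zero. We also give a simple aggregator that asks each forecaster for one number per level and has regret at most $2\ln n/\ell$ with $\ell$ levels. Iterated peer expectations are exponentially weaker: they need $\Theta(\sqrt n)$ levels, however the answers are combined. This last result addresses a question of Kong (2024) on regret to the best forecaster under general information structures.
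\end{abstract}

\section{Introduction}

A thousand people give us their probability of rain for tomorrow. One of them has seen the radar. The others have heard rumors, read the same websites and talked to each other, and many of them are just as confident as she is. We have no track records and no model of who heard what. Can we produce a forecast that is as good as hers?

The forecasts alone are not enough. A prominent remedy is to ask people what they think others will say \citep{prelec2004,prelec2017,palley2019,wilkening2022,chen2021}. The hope is that an expert gives herself away by understanding the crowd better than the crowd understands her. If one such question is not enough, we can ask what people think others will answer to it, and so on.

\citet{kong2024} measures the value of these questions in the worst-case framework of \citet{arieli2018}. When one of two forecasters sees everything that the other sees, a single peer expectation identifies her. When signals are conditionally independent, it lowers the regret substantially, and the regret vanishes as the level grows. For general structures, the posterior given all signals is out of reach. If the outcome is the xor of two private random bits, every answer at every level is $1/2$. Kong therefore proposes to study general structures through the regret to the best forecaster, and leaves this open. \citet{frongillo2025} analyze higher order queries when the target is a sum of independent signals, and name going beyond that model as perhaps the most pressing open direction.

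We study arbitrary information structures. We show that higher order questions can always match the expert, and we determine how deep they must go.

\subsection{Summary of Results \& Techniques}

There are $n$ forecasters with a common prior that the aggregator does not know. A \emph{hidden expert} is one of them, possibly chosen at random, who knows that she is the one. The others need not know who she is. The regret is the aggregator's expected squared error minus the expert's, in the worst case over priors and experts. The best fixed forecaster is a special case. Always answering $1/2$ has regret $1/4$, so regret $1/4$ means that the questions are useless.

\paragraph{Higher Order Beliefs} A level $1$ belief is a forecast. A level $t+1$ belief is a forecaster's joint distribution over the outcome and everybody's level $t$ beliefs. It determines her answer to every question about these objects. Let $\Rbel(n,\ell)$ be the smallest regret achievable from level $\ell$ beliefs. Our main result locates the level at which they start to help.

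\begin{theorem}\label{thm:main}
Let $\ell^*=\ln n/\ln\ln n$. Fix $\varepsilon>0$ and let $n\to\infty$.
\begin{enumerate}
\item[(a)] If $\ell\le(1-\varepsilon)\ell^*$, then $\Rbel(n,\ell)\to 1/4$. This holds even if the aggregator knows the prior.
\item[(b)] If $\ell\ge(1+\varepsilon)\ell^*$, then $\Rbel(n,\ell)\le 3/16+o(1)$.
\item[(c)] If $\ell\ge(10+\varepsilon)\ell^*$, then $\Rbel(n,\ell)\to0$.
\end{enumerate}
\end{theorem}

Part (a) applies to every scheme that is based on beliefs of bounded order. In a large enough crowd, each of them can be no better than a constant guess although somebody almost knows the outcome. Part (c) says that a very slowly growing order is enough for every structure.

\paragraph{One Number per Level} Full beliefs are too large to report. We lose only a factor of order $\ln\ln n$ in depth by repeating one question: ``by how much do you expect your forecast to beat the aggregate of the previous level?''

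\begin{theorem}\label{thm:edge}
For all $n$ and $\ell$, the Edge aggregator (Definition~\ref{def:edge}) asks each forecaster for one number at each of $\ell$ levels and has regret at most $2\ln n/\ell$.
\end{theorem}

\paragraph{Higher Level Expectations} In the hierarchy studied by \citet{kong2024}, we ask for $i$'s expectation of $j$'s expectation of \dots\ the outcome. Let $\Rexp(n,\ell)$ be the smallest regret achievable from all such answers of length at most $\ell$.

\begin{theorem}\label{thm:exp}
For all $n\ge2$ and $\ell\ge1$,
\[
\max\left\{\frac14-6\Big(\frac{\ell^2}{n}\Big)^{1/4},\ \frac1{108\,\ell^2}\right\}\ \le\ \Rexp(n,\ell)\ \le\ \frac{3n}{16\,\ell^2}.
\]
Both bounds also hold for the regret to the best fixed forecaster.
\end{theorem}

So expectations are useless when $\ell=o(\sqrt n)$ and sufficient when $\ell=\omega(\sqrt n)$. For each fixed $n$, the optimal rate is $\Theta(1/\ell^2)$. The upper bound only needs expectations of the crowd's average answer.

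\paragraph{Informed Minorities} If the experts form an $\alpha$ fraction of the crowd, the same results hold with $1/\alpha$ in place of $n$ (Section~\ref{sec:ext}). The required depth depends on how rare expertise is, however large the crowd.

\begin{table}[t]
\centering
\begin{tabular}{c|c|c}
\hline
Questions & Best fixed forecaster & Hidden expert\\
\hline\hline
Iterated expectations & $\Theta(\sqrt n)$ & $\Theta(\sqrt n)$\\
\hline
Edge questions & $O(\ln n)$ & $O(\ln n)$\\
\hline
Full beliefs & $2$ & $\Theta(\ln n/\ln\ln n)$\\
\hline
\end{tabular}
\caption{Number of levels needed to guarantee a fixed regret in $(0,1/4)$ on all information structures, for large $n$.}
\end{table}

\paragraph{Main Techniques}
\begin{description}
\item[Dissent Is Short] The belief hierarchy simulates a public dialogue. Over $\ell$ rounds, the public forecast has variance $O(1/\ell)$ per round on average. Hence a given forecaster noticeably dissents from it with conditional probability $O(1/\ell)$ per round. These probabilities multiply, so when $\ell^\ell\gg n$ nobody dissents all the time. A forward and a backward martingale inequality turn this into vanishing regret.
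\item[Decoys on a Tree] For the lower bound, forecasters sit on the leaves of a tree of depth $\ell$. Those close to the expert have exactly the beliefs that an expert would have, for as many levels as they share ancestors with her. Their confidence is justified by rare states in which a whole subtree is right.
\item[Exponential Weights without Feedback] The Edge aggregator runs an online learning algorithm on a single event. Each forecaster's own expected score replaces the realized score, and Jensen's inequality preserves the potential argument.
\end{description}

\subsection{Related Work}

\paragraph{Robust Forecast Aggregation} \citet{arieli2018} introduce the worst-case framework, with results for Blackwell-ordered and conditionally independent forecasters. Later work treats substitutable signals \citep{neyman2022}, computation of robust aggregators \citep{guo2025}, and unknown state spaces \citep{chen2026}. These papers use first order reports. \citet{kong2024} and \citet{pan2023} add second order reports, mainly for two forecasters.

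\paragraph{Aggregation with Higher Order Beliefs} \citet{prelec2017} and \citet{chen2021} recover the state from second order reports in large populations with independent or weakly correlated signals. \citet{chen2021} also consider finite populations, where they use the infinite belief hierarchy and show that no finite order recovers the pooled posterior exactly. Our question is quantitative. We allow approximation and a weaker benchmark, and find the order that is necessary and sufficient. Iterated expectations go back to \citet{samet1998}.

The closest quantitative work is that of \citet{frongillo2025}. There the target is a sum of independent variables, each observed by some subset of the forecasters, and the benchmark is the target itself. They find a $\sqrt n$ threshold for linear rules with bounded order and a bounded number of forecasters per query. The upper bound in Theorem~\ref{thm:exp} is a polynomial approximation argument in the same spirit, and is related to backfitting for additive models \citep{buja1989}. It needs no independence, and our lower bound covers nonlinear aggregators. Theorems~\ref{thm:main} and~\ref{thm:edge} show that other questions do exponentially better for our benchmark.

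\paragraph{Agreement and Online Learning} The dialogue in our analysis is a version of that of \citet{geanakoplos1982}. Bounding the length of a dialogue by the variance of a martingale is due to \citet{aaronson2005}; see also \citet{collina2024}. That argument controls any fixed forecaster. We must control one whose identity is random and correlated with the dialogue. The confusion of finite order beliefs in our lower bound recalls the electronic mail game \citep{rubinstein1989}. The potential function of the Edge aggregator is the standard one for prediction with expert advice \citep{vovk1990,kivinen1999}.

\section{Model}

\paragraph{Forecasts} The outcome is $W\in\{0,1\}$. Forecaster $i\in[n]$ observes a signal $S_i$ from a finite set. The joint distribution $Q$ of $(W,S_1,\dots,S_n)$ is arbitrary and is common knowledge among the forecasters. We write $\E_i[\cdot]=\E[\cdot\mid S_i]$ and $\|X\|=(\E X^2)^{1/2}$. The forecast of $i$ is $f_i=\E_iW$. All answers are truthful and are given in one shot, without seeing other answers.

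\paragraph{Belief Hierarchy} Let $T^0$ be a constant. For $t\ge0$, let $T_i^{t+1}$ be the conditional distribution of $(W,T^t)$ given $S_i$, and let $T^{t+1}=(T_1^{t+1},\dots,T_n^{t+1})$. Each forecaster is certain of her own beliefs, so $T^{t+1}$ determines $T^t$. Thus $\F_t=\sigma(T^t)$ is a filtration. If every level $t+1$ question of a scheme concerns the forecaster's belief about $W$ and the answers of level at most $t$, then all answers of level at most $\ell$ are functions of $T^\ell$.

\paragraph{Expectation Hierarchy} The expectations of level at most $\ell$ are the numbers $\E_{i_1}\E_{i_2}\cdots\E_{i_t}W$ for all $1\le t\le\ell$ and $i_1,\dots,i_t\in[n]$. They are functions of $T^\ell$.

\begin{definition}[Hidden expert]
A hidden expert is a random index $I\in[n]$ such that, for each $i$, the event $\{I=i\}$ is determined by $S_i$.
\end{definition}

A constant index is a hidden expert. A random one is needed to describe an anonymous crowd. If the prior is symmetric, all fixed forecasters have the same expected error, even when one of them always knows the outcome. The index $I$ is only a benchmark. The questions concern beliefs, and cannot refer to $I$, to the signal labels or to $Q$.

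\paragraph{Aggregator} An aggregator $a$ maps the answers to $[0,1]$. Its regret is
\[
L(a)=\sup_{Q,I}\ \big\{\E_Q(a-W)^2-\E_Q(f_I-W)^2\big\}.
\]
$\Rbel(n,\ell)$ is the infimum of $L(a)$ over functions of $T^\ell$, and $\Rexp(n,\ell)$ is the infimum over functions of the expectations of level at most $\ell$. Both lie in $[0,1/4]$. By convexity, randomization does not help the aggregator. Restricting $I$ to constants gives the regret to the best fixed forecaster.

\subsection{Warm-up: When the Expert Is Not Hidden}

Define the \emph{public forecast} and the \emph{revised forecasts} of round $t$ by
\[
M_t=\E[W\mid\F_t],\qquad g_{i,t}=\E[W\mid S_i,\F_t].
\]
The aggregator cannot compute $M_t$ without $Q$. It can compute $g_{i,t}$ one level later, by conditioning the reported distribution $T_i^{t+1}$ on the realized $T^t$. In particular, $g_{i,t}$ is $\F_{t+1}$-measurable.

\begin{definition}[Revision Aggregator]
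$a_{rev}^\ell=\frac1n\sum_i g_{i,\ell-1}$.
\end{definition}

\begin{observation}\label{obs:rev}
For all $t\le\ell-1$, $\E(a_{rev}^\ell-W)^2\le\E(M_t-W)^2$. In particular, $a_{rev}^2$ is at least as accurate as every fixed forecaster.
\end{observation}

\begin{proof}
Each $g_{i,\ell-1}$ conditions on at least as much information as $M_t$, and squared error is convex. Each $f_j$ is $\F_1$-measurable, so $M_1$ is at least as accurate as $f_j$.
\end{proof}

This argument fails for a hidden expert, because $f_I$ need not be $\F_t$-measurable for any $t$.

\section{Higher Order Beliefs}

Fix $Q$ and $I$. Let $\G_t=\sigma(I,S_I,T^t)$ and $g_t=g_{I,t}$. Since $\{I=i\}$ is determined by $S_i$, we have $g_t=\E[W\mid\G_t]$. So $g_t$ is a $\G$-martingale with $g_0=f_I$, and $M_t$ is an $\F$-martingale. Define the \emph{dissents} and the errors
\[
d_{i,t}=g_{i,t}-M_t,\qquad d_t=g_t-M_t,\qquad x_t=\|W-M_t\|^2,\qquad y_t=\|W-g_t\|^2 .
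\]
By orthogonality, for $s\le t$,
\[
x_t-y_t=\|d_t\|^2,\qquad x_s-x_t=\|M_t-M_s\|^2,\qquad y_s-y_t=\|g_t-g_s\|^2 .
\]
By Observation~\ref{obs:rev}, it suffices to bound $x_t-y_0$.

\subsection{A Useful Observation: Dissent Is Short}

Let $v_t=\E[(M_{t+1}-M_t)^2\mid\F_t]$. A forecaster can only dissent if the public forecast is expected to move.

\begin{observation}\label{obs:move}
For all $i$ and $t$, $\E[d_{i,t}^2\mid\F_t]\le v_t$.
\end{observation}

\begin{proof}
We have $d_{i,t}=\E[W-M_t\mid S_i,\F_t]$, and $d_{i,t}$ is $\F_{t+1}$-measurable. Hence
\[
\E[d_{i,t}^2\mid\F_t]=\E[d_{i,t}(W-M_t)\mid\F_t]=\E[d_{i,t}(M_{t+1}-M_t)\mid\F_t].
\]
The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\begin{lemma}\label{lem:short}
Let $2\le m\le h$, and let $D$ be the $m$-th largest of $|d_0|,\dots,|d_{h-1}|$. Then $\E D^2\le h\,n^{1/m}/m^2$.
\end{lemma}

\begin{proof}
Let $Z_{i,t}=d_{i,t}^2/v_t$, with $Z_{i,t}=0$ when $v_t=0$ (in which case $d_{i,t}=0$). This variable is $\F_{t+1}$-measurable and $\E[Z_{i,t}\mid\F_t]\le1$. So $\E\prod_{t\in K}Z_{i,t}\le1$ for every fixed $i$ and every set of rounds $K$. Summing over all $m$-element sets $K\subseteq\{0,\dots,h-1\}$, put
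\[
Z=\sum_K\prod_{t\in K}Z_{I,t}.
\]
Bounding the expert's term by the sum over all forecasters gives
\begin{equation}\label{eq:union}
\E Z\le n\binom hm\le n\,(eh/m)^m .
\end{equation}
Let $V=\sum_{t<h}v_t$. Take $K$ to be the $m$ rounds with the largest $|d_t|$. By the AM--GM inequality,
\[
D^{2m}\le\prod_{t\in K}d_t^2\le Z\prod_{t\in K}v_t\le Z\,(V/m)^m .
\]
For every $t$ we have $\E[\sum_{s\ge t}v_s\mid\F_t]\le\mathrm{Var}(W\mid\F_t)\le1/4$. Therefore
\[
\E V^2\le2\sum_{t<h}\E\Big[v_t\sum_{s\ge t}v_s\Big]\le\frac12\E V\le\frac18 .
\]
By Cauchy--Schwarz and the concavity of $z\mapsto z^{2/m}$,
\[
\E D^2\le\frac{\E[Z^{1/m}V]}m\le\frac{(\E Z)^{1/m}\|V\|}{m}\le\frac e{\sqrt8}\cdot\frac{h\,n^{1/m}}{m^2}.
\]
Finally, $e<\sqrt8$.
\end{proof}

\subsection{Upperbound}

\begin{proposition}\label{prop:upper}
Let $m\ge2$ and $\delta=n^{1/m}/m$. If $\ell\ge m+1$, then $L(a_{rev}^\ell)\le\frac3{16}+\delta^{1/4}$. If $\ell\ge10m+1$, then $L(a_{rev}^\ell)\le323\sqrt\delta$.
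\end{proposition}

\paragraph{Proof sketch} Lemma~\ref{lem:short} does not say that the expert ends up agreeing with the public. She keeps learning from the others, and may dissent in the last round. We show instead that the public catches up with her \emph{original} forecast. Looking forward, every block of $m$ rounds closes a quarter of the current gap between the public and the expert. Looking backward, the gap after two blocks is at most nine times what the expert has learned in those blocks. Since $(3/4)^8<1/9$, eight more blocks are enough.

\begin{lemma}\label{lem:fb}
In the setting of Lemma~\ref{lem:short}, let $\rho=\|D\|$.
\begin{enumerate}
\item[(i)] If $s+m\le h$, then $\|d_s\|\le2\sqrt{x_s-x_{s+m}}+\sqrt{2\rho}$.
\item[(ii)] If $2m\le h$, then $\|d_{2m}\|\le3\sqrt{y_0-y_{2m}}+\sqrt{2\rho}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use Doob's inequality $\|\max_{t\le k}|N_t|\|\le2\|N_k\|$ for martingales $N$.

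(i) Let $\theta$ be the first $t\in\{s,\dots,s+m-1\}$ with $d_t^2\le\rho$, or $s+m-1$ if there is none. This is a $\G$-stopping time. If there is no such $t$, then $D^2>\rho$, which has probability at most $\rho$ by Markov's inequality. As $|d_t|\le1$, we get $\E d_\theta^2\le2\rho$. By optional stopping, $d_s=\E[g_\theta-M_s\mid\G_s]$. Hence
\[
\|d_s\|\le\|g_\theta-M_s\|\le\|d_\theta\|+\Big\|\max_{s\le t\le s+m}|M_t-M_s|\Big\|\le\sqrt{2\rho}+2\|M_{s+m}-M_s\| .
\]

(ii) Let $M^*$ be the median of $M_0,\dots,M_{2m-2}$. Among these $2m-1$ rounds, at least $m$ have $|d_t|\le D$ and at least $m$ have $M_t\ge M^*$. Some round has both properties, and for it $M^*\le g_t+D$. In the same way, $M^*\ge g_{t'}-D$ for some round $t'$. Thus
\[
|M^*-g_0|\le D+\max_{t\le2m}|g_t-g_0| .
\]
Now $M_{2m}=\E[g_{2m}\mid\F_{2m}]$ is the best $\F_{2m}$-measurable approximation of $g_{2m}$, and $M^*$ is $\F_{2m}$-measurable. So
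\[
\|d_{2m}\|\le\|g_{2m}-g_0\|+\|g_0-M^*\|\le3\|g_{2m}-g_0\|+\rho .
\]
Finally, $\rho\le\sqrt{2\rho}$ because $\rho\le1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
For the first bound take $h=m$, so that $\rho\le\sqrt\delta$. Since $\|d_0\|\le1/2$, Lemma~\ref{lem:fb}(i) gives $4(x_0-x_m)\ge\|d_0\|^2-\sqrt{2\rho}$. Hence
\[
x_m-y_0=\|d_0\|^2-(x_0-x_m)\le\tfrac34\|d_0\|^2+\tfrac14\sqrt{2\rho}\le\tfrac3{16}+\delta^{1/4}.
\]

For the second bound take $h=10m$, so that $\rho\le\sqrt{10\delta}$. Let $\Gamma=y_0-y_{2m}\ge0$ and $z_j=x_{jm}-y_{2m}$. We square the inequalities of Lemma~\ref{lem:fb} using $(p+q)^2\le1.02p^2+51q^2$. Part (ii) gives
\[
z_2=\|d_{2m}\|^2\le9.18\,\Gamma+102\rho .
\]
For $2\le j\le9$ we have $y_{jm}\le y_{2m}$, so part (i) gives
\[
z_j\le\|d_{jm}\|^2\le4.08\,(z_j-z_{j+1})+102\rho .
\]
Equivalently, $z_{j+1}-102\rho\le(1-\frac1{4.08})(z_j-102\rho)$. Because $9.18\,(1-\frac1{4.08})^8<0.97$, it follows that $z_{10}-102\rho\le\Gamma$. Therefore
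\[
x_{10m}-y_0=z_{10}-\Gamma\le102\rho\le323\sqrt\delta .
\]
Observation~\ref{obs:rev} turns both estimates into regret bounds.
\end{proof}

\subsection{Lowerbound}

\begin{proposition}\label{prop:lower}
Let $b\ge2$ be an integer and $n\ge2b^\ell$. There are a prior $Q$ and a hidden expert $I$ such that every function $a$ of $T^\ell$ satisfies
\[
\E(a-W)^2-\E(f_I-W)^2\ge\frac14-\sqrt{\frac{\ell}{b-1}} .
\]
\end{proposition}

\paragraph{Proof sketch} Two forecasters who lean in opposite directions sit at each leaf of a $b$-ary tree. The expert sits at a random leaf. Typically, the others only learn how far their path agrees with hers. In rare states, however, all those in one subtree who lean the right way are told that they are one step closer than that subtree's root. A subtree is $b$ times larger than each of its children, so these rare states dominate the beliefs of anyone who hears that she is close. Such a forecaster is as confident as the expert. She also knows the first part of the expert's path, which lets her predict the low level beliefs of the whole crowd without error.

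\paragraph{Prior Design} The bound is trivial if $\ell>b-1$. Otherwise let $\eta=\frac12\sqrt{\ell/(b-1)}\le\frac12$. Label $2b^\ell$ forecasters by pairs $(w,u)$ with $w\in\{0,1\}$ and $u\in[b]^\ell$. Any remaining forecasters receive constant signals, so their beliefs are constant. Draw the following three objects independently.
\begin{itemize}
\item A pair of bits $(W,X)$, where $W$ is uniform and $X=W$ with probability $1-\eta$, for either value of $W$.
\item A uniform leaf $U\in[b]^\ell$.
\item A time $\tau\in\{1,\dots,\ell+1\}$, with probabilities $\alpha_1,\dots,\alpha_{\ell+1}$ to be chosen.
\end{itemize}
The expert is $I=(X,U)$, and her signal is $(\star,\tau)$. For any other forecaster $(w,u)$, let $c\in\{0,\dots,\ell\}$ be the length of the longest common prefix of $u$ and $U$. Her signal is the number
\[
S_{(w,u)}=\begin{cases}
c&\text{if $\tau=\ell+1$ or $c<\tau-1$,}\\
\tau-1+\mathbf 1[w=W]&\text{otherwise.}
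\end{cases}
\]
Only the expert sees a star, so $I$ is a hidden expert. Forecaster $(w,u)$ assigns probability $1-\eta$ to $W=w$ whenever she sees a star. We can give the same confidence to everyone who sees a positive number.

\begin{claim}\label{claim:cal}
The probabilities $\alpha_t$ can be chosen so that $\Pr[\tau\le\ell]\le\frac{\ell}{\eta(b-1)}$ and so that every forecaster $(w,u)$ who receives a number $r\ge1$ assigns probability $1-\eta$ to $W=w$.
\end{claim}

The calculation is in Appendix~\ref{app:proofs}. Write $U_{\le t}$ for the first $t$ coordinates of $U$.

\begin{claim}\label{claim:tree}
For each $0\le t\le\ell$ there is a function $\varphi_t$ such that $T^t=\varphi_t(U_{\le t})$ on the event $\{\tau>t\}$.
\end{claim}

\begin{proof}
The case $t=0$ is trivial. Assume the claim for some $t<\ell$, and consider a state with $\tau>t+1$ and a forecaster $(w,u)$. Whether $c\le t$ is determined by $U_{\le t+1}$.

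Suppose $c\le t$. Then she is not the expert and $c<\tau-1$, so her signal is $c$. Her signal, and hence her belief, is determined by $U_{\le t+1}$.

Suppose $c\ge t+1$. Then her signal is either $(\star,\tau)$ or a number $r\ge t+1$. A number $r\ge 1$ is only ever received in states where $\tau\ge r$ and $c\ge r-1$. So in both cases her signal makes her certain that $\tau>t$ and $U_{\le t}=u_{\le t}$. By induction, she is certain that $T^t=\varphi_t(u_{\le t})$. In both cases she also assigns probability $1-\eta$ to $W=w$. These two facts specify her distribution over $(W,T^t)$ completely, and it depends only on her label.

Thus every coordinate of $T^{t+1}$ is a function of $U_{\le t+1}$ on $\{\tau>t+1\}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Given $\tau=\ell+1$, the profile $T^\ell$ is a function of $U$, while $W$ is uniform and independent of $U$. So every aggregator has error at least $\frac14\Pr[\tau=\ell+1]$. The expert's error is $\eta(1-\eta)\le\eta$. The difference is at least
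\[
\frac14-\frac{\ell}{4\eta(b-1)}-\eta=\frac14-\sqrt{\frac\ell{b-1}} .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\ell\le(1-\varepsilon)\ell^*$, take $b=\lfloor(n/2)^{1/\ell}\rfloor\ge\frac12(\ln n)^{1/(1-\varepsilon)}-1$. Then $\ell/(b-1)\to0$, and Proposition~\ref{prop:lower} gives (a). If $m\ge(1+\varepsilon')\ell^*$ for a fixed $\varepsilon'>0$, then $n^{1/m}\le(\ln n)^{1/(1+\varepsilon')}=o(m)$. Proposition~\ref{prop:upper} now gives (b) with $m=\ell-1$ and (c) with $m=\lfloor(\ell-1)/10\rfloor$.
\end{proof}

\subsection{A Simpler Aggregator: One Number per Level}

\begin{definition}[Edge Aggregator]\label{def:edge}
At level $1$, ask for the forecasts $f_i$. For $t\ge1$, define recursively
\[
\omega_i^t=\exp\Big(\frac12\sum_{s=1}^{t-1}e_i^s\Big),\qquad
a_t=\frac{\sum_i\omega_i^tf_i}{\sum_i\omega_i^t},\qquad
e_i^t=\E_i\big[(a_t-W)^2-(f_i-W)^2\big].
\]
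At level $t+1\le\ell$, ask each forecaster $i$ for her \emph{edge} $e_i^t$. Output $a_{edge}^\ell=\frac1\ell\sum_{t=1}^\ell a_t$.
\end{definition}

The aggregate $a_t$ uses answers of level at most $t$, and the forecasters are not shown its value. No question names another forecaster. For example, level $2$ asks by how much a forecaster expects to beat the simple average.

\begin{proof}[Proof of Theorem~\ref{thm:edge}]
Let $\Delta_i^t=(a_t-W)^2-(f_i-W)^2$. The function $x\mapsto e^{-(x-W)^2/2}$ is concave on $[0,1]$, so in every state
\[
\sum_i\omega_i^t\,e^{\Delta_i^t/2}\le\sum_i\omega_i^t .
\]
The weight $\omega_i^t$ is a function of $S_i$. By Jensen's inequality given $S_i$,
\[
\E\,\omega_i^{t+1}=\E\big[\omega_i^t\,e^{\E_i[\Delta_i^t]/2}\big]\le\E\big[\omega_i^t\,e^{\Delta_i^t/2}\big].
\]
Hence $\E\sum_i\omega_i^t$ is nonincreasing in $t$, and
\begin{equation}\label{eq:pot}
\E\,\omega_I^{\ell+1}\le\sum_i\E\,\omega_i^{\ell+1}\le n .
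\end{equation}
Applying Jensen's inequality again gives $\frac12\sum_{t=1}^\ell\E\,e_I^t\le\ln n$. Since $\{I=i\}$ is determined by $S_i$, we have $\E\,e_I^t=\E(a_t-W)^2-\E(f_I-W)^2$. The theorem follows by convexity of the squared error.
\end{proof}

\section{Higher Level Expectations}

Theorem~\ref{thm:exp} follows from Propositions~\ref{prop:cheb}, \ref{prop:sqrt} and~\ref{prop:path}.

\subsection{Upperbound}

Let $\bar p^1$ be the average forecast. At level $t+1$, ask everyone for her expectation of $\bar p^t$, and let $\bar p^{t+1}$ be the average answer. Then $\bar p^t=A^tW$, where $A=\frac1n\sum_i\E_i$. Each $\E_i$ is an orthogonal projection, so $A$ is self-adjoint with spectrum in $[0,1]$.

Let $C$ be the Chebyshev polynomial of degree $2\ell+1$, given by $C(\cos\phi)=\cos((2\ell+1)\phi)$. Put
\[
\kappa=\tan^2\frac{\pi}{4\ell+2},\qquad y(x)=\sqrt{\frac{x+\kappa}{1+\kappa}},\qquad r(x)=\frac{y(0)\,C(y(x))}{y(x)\,C(y(0))}.
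\]
Since $C$ is odd, $r$ is a polynomial of degree $\ell$, and $r(0)=1$. We have $y(0)=\sin\frac\pi{4\ell+2}$, so $|C(y(0))|=1$. Therefore $r(x)^2\le y(0)^2/y(x)^2$ on $[0,1]$, that is,
\begin{equation}\label{eq:cheb}
r(x)^2\,(1+x/\kappa)\le1\qquad(0\le x\le1).
\end{equation}

\begin{definition}[Chebyshev Aggregator]
Write $r(x)=1-\sum_{t=1}^\ell c_tx^t$. The aggregator $a_{ch}^\ell$ outputs $\frac12+\sum_{t=1}^\ell c_t(\bar p^t-\frac12)$, truncated to $[0,1]$.
\end{definition}

This aggregator competes with every additive function of the signals.

\begin{proposition}\label{prop:cheb}
For every prior and all real functions $\psi_i=\psi_i(S_i)$,
\[
\|W-a_{ch}^\ell\|^2\le\Big\|W-\frac12-\sum_i\psi_i\Big\|^2+n\kappa\sum_i\|\psi_i\|^2 .
\]
In particular, $L(a_{ch}^\ell)\le n\kappa/4\le3n/(16\ell^2)$.
\end{proposition}

\begin{proof}
Truncation only helps, and the error before truncation is $z=r(A)(W-\frac12)$. Let $z'=r(A)z$ and $\xi=W-\frac12-\sum_i\psi_i$. By self-adjointness and Cauchy--Schwarz,
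\[
\|z\|^2=\langle z',\xi\rangle+\sum_i\langle\E_iz',\psi_i\rangle
\le\Big(\|z'\|^2+\frac1{n\kappa}\sum_i\|\E_iz'\|^2\Big)^{1/2}\Big(\|\xi\|^2+n\kappa\sum_i\|\psi_i\|^2\Big)^{1/2}.
\]
The first bracket equals $\langle z,r(A)^2(1+A/\kappa)z\rangle$, which is at most $\|z\|^2$ by \eqref{eq:cheb}. This proves the inequality. For the regret, take $\psi_i=\mathbf 1[I=i](f_i-\frac12)$, so that $\sum_i\|\psi_i\|^2\le\frac14$. Convexity of the tangent on $[0,\pi/6]$ gives $\kappa\le3/(2\ell+1)^2$.
\end{proof}

\subsection{Lowerbound}

\begin{proposition}\label{prop:sqrt}
Every function of the expectations of level at most $\ell$ has regret at least $\frac14-6(\ell^2/n)^{1/4}$ to the best fixed forecaster.
\end{proposition}

\paragraph{Proof sketch} A forecaster with reliable and purely private information gives a confident forecast and expects everybody else to answer $1/2$. We construct a \emph{hint} that induces exactly the same answers. Hints are justified by rare states, whose probabilities are tuned so that all higher expectations cancel. For fixed accuracy, the cancellation allows a hint rate of order $1/\ell^2$. When $n\gg\ell^2$, the informed forecaster is lost among many people with worthless hints.

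\paragraph{Prior Design} Let $\beta=(\ell^2/n)^{1/4}$. We may assume $\beta\le1/6$, since otherwise the bound is trivial. We work with $Y=2W-1$, which multiplies squared errors by $4$. For $k=0,\dots,\ell$, let
\[
\lambda_k=\frac12\sin^2\frac{k\pi}{2\ell},\qquad z=\frac{\beta}{14\ell^2},\qquad \pi_k\propto\frac{\gamma_k}{\lambda_k+(-1)^kz},\qquad\sum_k\pi_k=1,
\]
where $\gamma_0=\gamma_\ell=\frac12$ and $\gamma_k=1$ otherwise. For $k\ge1$ we have $\lambda_k\ge k^2/(2\ell^2)$, so $\lambda_k-z\ge k^2/(4\ell^2)$. Before normalization, the weight of $k=0$ is $7\ell^2/\beta$, and the other weights are positive with sum below $7\ell^2$. Hence $\pi_0\ge1-\beta$. Set
\[
c=\frac{\sum_k(-1)^k\pi_k}{1+\beta}\in[1-3\beta,1],\qquad u=\frac zc\le\frac12,\qquad q=\frac{\beta^2u}{1-\beta}\in\Big[\frac{\beta^3}{14\ell^2},\beta\Big].
\]
For each $j\in[n]$, the prior $Q_j$ first draws a latent state $H$.
\begin{itemize}
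\item For each $k$ and $\sigma\in\{\pm1\}$, $H=(k,\sigma)$ with probability $\beta\pi_k/2$. Then $Y=(-1)^k\sigma$. Independently, each forecaster sees $(k,\sigma)$ with probability $\lambda_k$, sees ``hint $\sigma$'' with probability $u$, and otherwise sees a blank.
\item With probability $1-\beta$, $H$ is \emph{quiet}. Then $Y$ is uniform. Independently of $Y$ and of the others, each forecaster sees ``hint $+1$'' or ``hint $-1$'' with probability $q/2$ each, and otherwise sees a blank. There is one exception. In place of a blank, forecaster $j$ sees ``tip $\sigma$'', where $\sigma=Y$ with probability $(1+c)/2$ and $\sigma=-Y$ otherwise.
\end{itemize}

\begin{claim}\label{claim:hint}
Under every $Q_j$, let $t\le\ell$ and let $i_1,\dots,i_t$ be a sequence in which consecutive indices differ. If $i_1$ sees a blank, then $\E_{i_1}\cdots\E_{i_t}Y=0$. If she sees hint $\sigma$ or tip $\sigma$, then it equals $c\sigma$ for $t=1$ and $0$ for $t\ge2$.
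\end{claim}

The proof is in Appendix~\ref{app:proofs}. Since $\E_i\E_i=\E_i$, the claim covers all answers in the quiet state.

\begin{proof}[Proof of Proposition~\ref{prop:sqrt}]
Draw $j$ uniformly and use $Q_j$. Let $\mathcal E$ be the event that $j$ sees a tip. It has probability $(1-\beta)(1-q)\ge1-2\beta$. On $\mathcal E$, all answers are a function of the vector $\mathbf s\in\{-1,0,1\}^n$ that records the signs of the hints and the tip. This function does not depend on $j$.

Condition on $\mathcal E$, and let $N$ be the number of nonzero entries of $\mathbf s$. Given $\mathbf s$, the index $j$ is uniform over these entries, so the conditional mean of $Y$ is $c\sum_is_i/N$. Given their positions, the nonzero entries are independent uniform signs. Also, $N-1$ is binomial with parameters $n-1$ and $q$. The conditional mean of $Y$ therefore has second moment $c^2\,\E[1/N]\le1/(nq)$. Averaged over $j$, every aggregator thus has
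\[
4\,\E(a-W)^2\ge1-2\beta-\frac1{nq}\ge1-16\beta,
\]
where we used $nq\ge n\beta^3/(14\ell^2)=1/(14\beta)$. On the other hand,
\[
4\,\E(f_j-W)^2=1-\E(\E_jY)^2\le1-(1-2\beta)c^2\le8\beta .
\]
So for some $j$, the regret to forecaster $j$ under $Q_j$ is at least $\frac14-6\beta$.
\end{proof}

\begin{proposition}\label{prop:path}
For $n\ge2$, every function of the expectations of level at most $\ell$ has regret at least $1/(108\ell^2)$ to the best fixed forecaster.
\end{proposition}

\begin{proof}
Let $K=3\ell$ and draw a uniform edge of the path $0,1,\dots,K$. Forecaster $1$ sees its even endpoint, and all others see its odd endpoint. For $j=1,2$, let $Q_j$ set $W=1$ with probability $S_j/K$ given the signals. Under $Q_j$, the forecast $f_j=S_j/K$ is the posterior given all signals, so the regret of $a$ is $\E(a-S_j/K)^2$.

A forecaster who sees $s$ with $0<s<K$ thinks that the other endpoint is $s-1$ or $s+1$ with equal probability. By induction on $t$, under both priors, all her level $t$ answers equal $s/K$ whenever $t\le s\le K-t$. With probability $1/3$ both endpoints lie in $[\ell,2\ell]$. Then the answers are the same under $Q_1$ and $Q_2$, while the targets differ by $1/K$. The average of the two regrets is at least $\frac13(2K)^{-2}=1/(108\ell^2)$.
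\end{proof}

In this example one signal is a garbling of the other. So the zero regret that \citet{kong2024} obtains at level $2$ when one signal \emph{contains} the other does not extend to garblings, at any finite level.

\section{Extensions}\label{sec:ext}

\paragraph{Informed Minorities} An \emph{expert group of size $k$} is a random set $J\subseteq[n]$ with $|J|=k$ such that each event $\{i\in J\}$ is determined by $S_i$. Take as the benchmark the average error $\E\,\frac1k\sum_{i\in J}(f_i-W)^2$.

\begin{proposition}
Against expert groups of size $k$, the regret bounds for $a_{rev}^\ell$, $a_{edge}^\ell$ and $a_{ch}^\ell$ hold with $n/k$ in place of $n$. The lower bounds hold with $\lfloor n/k\rfloor$ in place of $n$.
\end{proposition}

\begin{proof}
Let $I$ be a uniform member of $J$. The probability of $I=i$ given $W$ and all signals is $\mathbf 1[i\in J]/k$, a function of $S_i$. So we still have $g_t=\E[W\mid\G_t]$ and $\E\,e_I^t=\E\,\Delta_I^t$. For nonnegative functions $Z_i$ of the signals, we now have $\E Z_I\le\frac1k\sum_i\E Z_i$. This replaces $n$ by $n/k$ in \eqref{eq:union} and \eqref{eq:pot}, the only places where the size of the crowd enters those proofs. In Proposition~\ref{prop:cheb}, take $\psi_i=\mathbf 1[i\in J](f_i-\frac12)/k$. Then $\sum_i\|\psi_i\|^2\le1/(4k)$, and by convexity the group's average forecast is at least as accurate as the benchmark.

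For the lower bounds, replace each forecaster in our constructions by $k$ copies with the same signal, and give constant signals to any who are left over. The new answers are functions of the old ones. An iterated expectation that passes through an uninformed forecaster equals $\E W$, which is $1/2$ in all our constructions.
\end{proof}

\paragraph{Symmetric Crowds} The lower bound of Theorem~\ref{thm:main} also holds for exchangeable priors. In Proposition~\ref{prop:lower}, assign the labels by an independent uniform permutation, and tell each forecaster her own label. By induction on $t$, a forecaster's new level $t$ belief is a function of her name, her label and her old level $t$ belief. The new profile is thus a function of the old profile and the permutation, and it is no more informative about $W$.

\section{Conclusion and Discussion}

Questions about other people's beliefs can match a hidden expert under every information structure. They need depth $\Theta(\ln n/\ln\ln n)$ to do so, and no choice of questions about beliefs avoids this. The choice still matters a great deal. Asking for the expected advantage over the previous aggregate comes close to the optimal depth, while asking for expectations of expectations needs depth $\Theta(\sqrt n)$. Several questions remain open.

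\paragraph{The Transition} The regret leaves $1/4$ at $(1+o(1))\ell^*$ and vanishes by $(10+\varepsilon)\ell^*$. We have not determined its shape in between, and we do not expect $10$ to be optimal. The constants in Proposition~\ref{prop:upper} are large, so for realistic crowds Theorem~\ref{thm:edge} is the more informative guarantee.

\paragraph{Short Answers} We do not know whether one number per level can achieve depth $O(\ln n/\ln\ln n)$.

\paragraph{Expectations beyond the Threshold} For $\ell\gg\sqrt n$, our bounds on $\Rexp$ differ by a factor of order $n$.

\appendix

\section{Additional Proofs}\label{app:proofs}

\begin{proof}[Proof of Claim~\ref{claim:cal}]
Fix a forecaster $(w,u)$ and $1\le r\le\ell$. We have $\Pr[c\ge r]=b^{-r}$. She is the expert with probability $(1-\eta)b^{-\ell}$ given $W=w$, and with probability $\eta b^{-\ell}$ given $W\ne w$. She receives the number $r$ exactly when she is not the expert and one of the following holds:
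\begin{itemize}
\item $\tau=r$, $c\ge r-1$ and $W=w$;
\item $r<\ell$, $\tau=r+1$, $c\ge r$ and $W\ne w$;
\item $r<\ell$, $\tau\ge r+2$ and $c=r$;
\item $r=\ell$, $\tau=\ell+1$ and $c=\ell$.
\end{itemize}
Therefore
\[
\Pr[S_{(w,u)}=r\mid W=w]=\alpha_r\big(b^{1-r}-(1-\eta)b^{-\ell}\big)+A_r,\qquad\Pr[S_{(w,u)}=r\mid W\ne w]=B_r,
\]
where $A_\ell=\eta b^{-\ell}\alpha_{\ell+1}$, $B_\ell=(1-\eta)b^{-\ell}\alpha_{\ell+1}$, and for $r<\ell$,
\[
A_r=\Big(1-\frac1b\Big)b^{-r}\sum_{t\ge r+2}\alpha_t,\qquad B_r=A_r+\alpha_{r+1}\big(b^{-r}-\eta b^{-\ell}\big).
\]
These quantities do not depend on $(w,u)$. They involve only the $\alpha_t$ with $t>r$, and they satisfy $0\le A_r\le B_r\le b^{-r}\sum_{t>r}\alpha_t$. Since $W$ is uniform, the required posterior is obtained when
\[
\alpha_r=\frac{\frac{1-\eta}{\eta}B_r-A_r}{b^{1-r}-(1-\eta)b^{-\ell}} .
\]
Start with $\alpha_{\ell+1}=1$ and use this equation for $r=\ell,\ell-1,\dots,1$. The numerator is nonnegative because $\eta\le\frac12$, and the denominator is at least $(b-1)b^{-r}$. Hence
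\[
0\le\alpha_r\le\frac1{\eta(b-1)}\sum_{t>r}\alpha_t .
\]
The equations are homogeneous, so we may rescale the $\alpha_t$ to sum to one. Then $\alpha_r\le\frac1{\eta(b-1)}$ for every $r\le\ell$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:hint}]
We first show that
\begin{equation}\label{eq:cancel}
\sum_{k=0}^\ell(-1)^k\gamma_k\lambda_k^{\,p}=0\qquad(0\le p<\ell),
\end{equation}
with the convention $0^0=1$. Since $\lambda_k=(1-\cos\frac{k\pi}\ell)/4$, the power $\lambda_k^{\,p}$ is a linear combination of $\cos\frac{dk\pi}\ell$ for $0\le d\le p$, with coefficients independent of $k$. For each such $d$,
\[
\sum_{k=0}^\ell(-1)^k\gamma_k\cos\frac{dk\pi}\ell=\frac12\sum_{k=0}^{2\ell-1}\cos\frac{(\ell-d)k\pi}\ell=0 .
\]

We prove by induction on $t\le\ell$ that $\E_{i_1}\cdots\E_{i_t}Y=h_t(S_{i_1})$. Here $h_t$ takes the values stated in the claim on blanks, hints and tips, and
\[
h_1(k,\sigma)=(-1)^k\sigma,\qquad h_t(k,\sigma)=\sigma\lambda_k^{t-2}\big((-1)^k\lambda_k+z\big)\quad(t\ge2).
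\]

Let $t=1$. Every forecaster sees hint $\sigma$ with probability $\beta u/2+(1-\beta)q/2=\beta u(1+\beta)/2$. The expectation of $Y$ restricted to this event is $\sigma\frac{\beta u}2\sum_k(-1)^k\pi_k$. So her conditional mean is $c\sigma$. A tip gives $c\sigma$ by construction, and a blank gives $0$ by symmetry in the sign.

Now assume the formula for some $t<\ell$. For every forecaster $i'$, including $j$, the conditional mean of $h_t(S_{i'})$ given $H$ is $0$ when $H$ is quiet. When $H=(k,\sigma)$, it is
\[
\lambda_kh_t(k,\sigma)+u\,h_t(\text{hint }\sigma)=\sigma\lambda_k^{t-1}\big((-1)^k\lambda_k+z\big),
\]
where we used $uc=z$ in the case $t=1$. The signals are independent given $H$. (In the quiet state, only the signal of $j$ depends on $Y$.) So for $i\ne i'$, we obtain $\E_i\,h_t(S_{i'})$ by averaging this function of $H$ over the posterior of $i$.

If $i$ sees $(k,\sigma)$, the result is $h_{t+1}(k,\sigma)$. If she sees a tip, she knows that $H$ is quiet, and the result is $0$. If she sees a blank, it is $0$ by symmetry in the sign. If she sees hint $\sigma$, it is proportional to
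\[
\sum_k\pi_k\lambda_k^{t-1}\big((-1)^k\lambda_k+z\big).
\]
By the definition of $\pi_k$, this is a multiple of $\sum_k(-1)^k\gamma_k\lambda_k^{t-1}$, which vanishes by \eqref{eq:cancel}.
\end{proof}

\end{document}
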